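\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Ack}{Ack}
\DeclareMathOperator{\imp}{imp}

\title{A Lower Bound for Strong Hypergraph Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy supplies a coarse partition and a fine partition with nearly the same densities, where the fine one is as regular as we wish in terms of the size of the coarse one. For $k$-uniform hypergraphs the usual proof iterates the hypergraph regularity lemma, and so leads to level $k+1$ of the Ackermann hierarchy. For graphs this was shown to be necessary by Conlon and Fox and by Kalyanasundaram and Shapira.

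We prove that it is necessary for every $k$. The proof also shows that a single regular slice, in the sense of Allen, B\"ottcher, Cooley and Mycroft, already requires a number of clusters at level $k$.
\end{abstract}

\section{Introduction}

Szemer\'edi's regularity lemma~\cite{Sz} cuts any graph into boundedly many clusters so that most pairs of clusters look random. The accuracy of this description has to be chosen first, and the number of clusters may then be far larger than its reciprocal. Many arguments would need the opposite order. The \emph{strong regularity lemma} of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS} comes close to allowing it. Given $\e>0$ and a function $f$, it finds a partition $\PP$ of bounded size and an $f(|\PP|)$-regular refinement $\QQ$ whose densities are $\e$-close to those of $\PP$. It was the main tool in the proofs of the induced removal lemma~\cite{AFKS} and of the testability of all hereditary graph properties~\cite{AS}.

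Regularity lemmas for $k$-uniform hypergraphs ($k$-graphs for short) were proved by Gowers~\cite{G07}, R\"odl and Skokan~\cite{RSk}, Tao~\cite{Tao}, and R\"odl and Schacht~\cite{RS07}. Iterating them gives a strong regularity lemma for $k$-graphs,\footnote{Some authors call the ordinary $k$-graph regularity lemma ``strong'', to distinguish it from the version that partitions only the vertices. Here the word always refers to a lemma with two partitions, as in~\cite{AFKS}.} and R\"odl and Schacht~\cite{RS09} used a lemma of this kind to extend the results of~\cite{AFKS,AS} to hypergraphs.

Iteration is expensive. Put $\Ack_1(x)=2^x$, and for $k\ge1$ put $\Ack_{k+1}(0)=1$ and $\Ack_{k+1}(x)=\Ack_k(\Ack_{k+1}(x-1))$. The proofs of the $k$-graph regularity lemma give $\Ack_k$-type bounds. Thus, even when $1/f$ is a polynomial, the proof of the strong lemma gives an $\Ack_{k+1}$-type bound.

For the ordinary lemma, level $k$ is the truth. This is due to Gowers~\cite{G97} for $k=2$ and to Moshkovitz and Shapira~\cite{MS} for all $k$; see Terry~\cite{Terry} for a simpler example when $k=3$. For the strong lemma, Conlon and Fox~\cite{CF} and Kalyanasundaram and Shapira~\cite{KS} proved $\Ack_3$-type lower bounds in the case of graphs. As far as we know, for $k\ge 3$ it remained open whether the strong lemma really costs a level more than the ordinary one. We show that it does.

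\begin{theo}[Main result, informal statement]\label{thm:informal}
For every $k\ge2$, the strong regularity lemma for $k$-graphs requires partitions of size $\Ack_{k+1}(\Omega(1/\e))$, already for $f(m)=\e/m$.
\end{theo}

The formal statement, Theorem~\ref{thm:main}, treats every non-increasing function $f\le\e$.

Our second result concerns a weakening of the ordinary lemma. A regular partition of a $k$-graph has many cells above each set of fewer than $k$ clusters. A \emph{regular slice}, introduced by Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} as a tool for embedding problems, has just one. A slice may ignore nearly all the edges, so lower bounds for partitions do not apply to it directly. It turns out to be no cheaper.

\begin{theo}[Regular slices, informal statement]\label{thm:slice-informal}
For every $k\ge2$, a $\gamma$-regular slice of a $k$-graph may require $\Ack_k(\Omega(\gamma^{-1/k}))$ clusters.
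\end{theo}

\subsection{Obstacles and other features of the proof}

\paragraph{Why is a lower bound for the ordinary lemma not enough?}
Such a bound makes $\QQ$ large, but says nothing about $\PP$. The structure that is responsible for the size of $\QQ$ may affect so few $k$-tuples that $\PP$ can disregard it. We therefore need two ingredients. The first forces the clusters of $\QQ$ to respect a prescribed fine partition of the vertices. The second is a random $k$-graph planted on that partition, which makes the densities of $\QQ$ too complicated for a small $\PP$ to imitate. Following~\cite{KS}, we call it a \emph{trap}.

\paragraph{Why do the two ingredients not interfere?}
In~\cite{KS} they are superimposed on the same pairs of vertices, and much of the work goes into showing that the traps rarely cancel an irregularity. We put them on disjoint sets of $k$-tuples. Each round of the argument has its own gadget, which occupies about an $\e$-fraction of the vertices. The gadget forces a fine partition of itself and of $k-1$ large sets that are shared by all rounds. Its trap has one vertex in the gadget and the others in the shared sets, so there is room for $\Omega(1/\e)$ traps that $\PP$ cannot disregard.

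\paragraph{What is assumed about the partitions?}
About $\PP$, only that its densities are close to those of $\QQ$. It need not be regular, and $\QQ$ need not refine it. Neither partition has to have parts of equal size, and $\QQ$ may be replaced by a slice.

\paragraph{How close is this to the upper bound?}
For the notion of closeness in Theorem~\ref{thm:main}, every unsuccessful round of the standard iteration raises the mean square density by $\Omega(\e)$. The iteration therefore invokes the ordinary lemma $O(1/\e)$ times. Our lower bound iterates $\Ack_k$ the same number of times, up to a constant factor. We do not reprove the upper bound here.

\paragraph{What is taken from earlier work?}
Forcing a refinement one level at a time, with the help of an error-correcting code, is due to Gowers~\cite{G97}. Traps come from~\cite{CF,KS}. From Moshkovitz and Shapira~\cite{MS} we take three techniques: building a $k$-graph from a coloring of $(k-1)$-tuples, proving a one-sided implication between its vertex classes, and arranging copies of it in a cycle so that the implications feed each other. The proofs below use only these techniques, and none of the theorems of these papers.

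\subsection{Paper overview}

Section~\ref{sec:def} contains the definitions, the formal results, and the statement of the core construction, Lemma~\ref{lem:core}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from that lemma, which is proved in Section~\ref{sec:core}. In Section~\ref{sec:cor} we derive the formal versions of Theorems~\ref{thm:informal} and~\ref{thm:slice-informal}. A standard counting estimate is proved in the appendix.

\section{Cell Systems and Proof Overview}\label{sec:def}

\subsection{Preliminary definitions}

Throughout, $k\ge2$ is fixed. We write $a=b\pm c$ for $|a-b|\le c$. A product of $r$ disjoint sets is identified with the family of $r$-sets that meet each of them once. If $x$ is a tuple then $x_S$ is its restriction to the coordinates in $S$.

\begin{definition}[complex]
A \emph{complex} on disjoint sets $Z_1,\dots,Z_k$ is a family $(C_S)$, indexed by the nonempty proper subsets $S$ of $[k]$, such that $C_{\{i\}}=Z_i$ and $C_S\subseteq K_S$ for $|S|\ge2$. Here, for $2\le|S|\le k$,
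\[
K_S=\Big\{x\in\prod_{i\in S}Z_i \;:\; x_{S\setminus\{i\}}\in C_{S\setminus\{i\}}\text{ for all } i\in S\Big\}.
\]
We call $K=K_{[k]}$ the \emph{clique set} of the complex.
\end{definition}

Note that $x\in C_S$ implies $x_{S'}\in C_{S'}$ for every nonempty $S'\subseteq S$. A \emph{cylinder set} in $K_S$ is a subset of $K_S$ defined by a conjunction of conditions, each of which ignores at least one coordinate of $S$.

\begin{definition}[regularity]\label{def:reg}
Let $d\in[0,1]$. A set $X\subseteq K_S$ is \emph{$(d,\eta)$-regular} in $K_S$ if every cylinder set $K'$ in $K_S$ satisfies
\[
|X\cap K'|=d|K'|\pm\eta|K_S|.
\]
A complex is \emph{$\gamma$-equitable} if there are $d_S\in(0,1]$, for $2\le|S|\le k-1$, such that each $C_S$ is $(d_S,\gamma D)$-regular in $K_S$, where $D=\prod_S d_S$.
\end{definition}

The more common definition of $(d,\eta)$-regularity asks that $X$ have density $d\pm\eta$ in every cylinder set of size greater than $\eta|K_S|$, and it implies ours. If all $d_S\ge d_0$ then $D\ge d_0^{2^k}$, so the accuracy we demand of a complex is only polynomial in its densities. For $k=2$ every complex is $\gamma$-equitable.

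Let a set $V$ be partitioned into \emph{clusters}, and let $Z(v)$ be the cluster containing $v$. A set or tuple of vertices is \emph{crossing} if its entries lie in distinct clusters. The next definition covers partitions and slices at once.

\begin{definition}[cell system]
A \emph{cell system} on $V$ consists of a partition into clusters and, for every crossing set $e$ with $1\le|e|\le k-1$, a \emph{cell} $C(e)\subseteq\prod_{v\in e}Z(v)$. We require that for every crossing $x\in V^k$ the cells $C(x_S)$ form a complex on $Z(x_1),\dots,Z(x_k)$. This is the \emph{complex of $x$}, and its clique set is denoted $K(x)$.

A cell system is a \emph{$(k-1)$-partition} if $e\in C(e)$ for all $e$ and distinct cells are disjoint. It is a \emph{slice} if $C(e)$ depends only on the clusters that $e$ meets.
\end{definition}

The \emph{size} $|\PP|$ of a cell system $\PP$ is the number of its distinct cells, the clusters included.

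Let $H$ be a $k$-graph on $V$, with $|V|=n$. The \emph{density function} of $\PP$ is
\[
d_\PP(x)=\frac{|H\cap K(x)|}{|K(x)|}\qquad(x\in V^k),
\]
where $d_\PP(x)=0$ if $x$ is not crossing or $K(x)$ is empty.

\begin{definition}[regular cell system]\label{def:system}
A tuple $x\in V^k$ is \emph{$\gamma$-regular} if it is crossing, its complex is $\gamma$-equitable, and $H\cap K(x)$ is $(d,\gamma)$-regular in $K(x)$ for some $d$. The cell system is \emph{$\gamma$-regular} for $H$ if all but $\gamma n^k$ tuples are $\gamma$-regular.\footnote{Tuples that are not crossing count as exceptional. For clusters of equal size this is the usual convention that there are $\Omega(1/\gamma)$ clusters.}
\end{definition}

\subsection{Formal statement of the main result}

\begin{theo}[Main result]\label{thm:main}
Let $k\ge2$, let $c=(3k+3)^{-k}/20$, and let $\e>0$ be small enough in terms of $k$. Let $f\colon\N\to(0,\e]$ be non-increasing, and put
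\[
T=\lfloor c/\e\rfloor,\qquad M_0=1,\qquad M_j=\Ack_k\big(\lfloor f(M_{j-1})^{-c}\rfloor\big)\quad(j\ge1).
\]
For every $n$ divisible by a suitable $n_0=n_0(k,\e,f)$ there is an $n$-vertex $k$-graph $H$ with the following property. Suppose that $\PP$ and $\QQ$ are cell systems on $V(H)$ such that
\begin{enumerate}
\item[(i)] $\QQ$ is $f(|\PP|)$-regular for $H$;
\item[(ii)] $|d_\PP(x)-d_\QQ(x)|\le\frac14$ for all but $\e n^k$ tuples $x$.
\end{enumerate}
Then $|\PP|\ge M_T$, and $\QQ$ has at least $M_T$ clusters.
\end{theo}

Condition (ii) follows from the customary requirement that the two densities differ by at most $\e$ on all but $\e n^k$ tuples. It also follows from $\Ex(d_\PP-d_\QQ)^2\le\e/16$. The next two statements are the formal versions of Theorems~\ref{thm:informal} and~\ref{thm:slice-informal}.

\begin{coro}\label{cor:strong}
If $f(m)=\e/m$ and $\e$ is small enough in terms of $k$, then in Theorem~\ref{thm:main} we have $|\PP|\ge\Ack_{k+1}(\lfloor c/\e\rfloor)$.
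\end{coro}

\begin{theo}\label{thm:slice}
For every $k\ge2$ there is $\lambda>0$ such that the following holds for every $\gamma\in(0,1)$. For every $n$ divisible by a suitable $n_0=n_0(k,\gamma)$ there is an $n$-vertex $k$-graph for which every $\gamma$-regular cell system, and in particular every $\gamma$-regular slice, has at least $\Ack_k(\lfloor\lambda\gamma^{-1/k}\rfloor)$ clusters.
\end{theo}

\subsection{The core construction and proof overview}

Put $b(q)=2^{q-3}$, and note that $b(q)>q$ for $q\ge8$. Define
\begin{equation}\label{eq:A}
A_1(i)=i,\qquad A_{r+1}(0)=8,\qquad A_{r+1}(i)=A_r\big(b(A_{r+1}(i-1))\big)\quad(r,i\ge1).
\end{equation}
By induction, every $A_r$ is strictly increasing and $A_r(i)\ge i$. Since $A_2(i)=2^{A_2(i-1)-3}$, induction on $i$ gives $A_2(i)\ge\Ack_2(i)+7$. Since $A_{r+1}(i)\ge A_r(A_{r+1}(i-1))$, it follows that
\begin{equation}\label{eq:AvsAck}
A_k(s)\ge\Ack_k(s)\quad\text{and}\quad A_k(s)\ge b(8)=32\qquad(k\ge2,\ s\ge1).
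\end{equation}

A \emph{label} is a binary string, and its \emph{$p$-prefix} consists of its first $p$ digits.

\begin{lemma}[Core construction]\label{lem:core}
Let $s\ge1$, let $L$ be large enough, and put $\Lambda=\{0,1\}^L$. There are functions $g_1,\dots,g_s\colon\Lambda^k\to\{0,1\}$ with the following property. For every integer $8\le p<A_k(s)$ there are functions $\chi_r$ on $\Lambda^r$, for $1\le r\le k$, such that $\chi_1$ is the $(p+1)$-prefix, $\chi_2,\dots,\chi_k$ take values in $\{0,1\}$, $\chi_k\in\{g_1,\dots,g_s\}$, and for every $1\le r<k$ and $e,e'\in\Lambda^r$:
\begin{enumerate}
\item[(a)] $\chi_{r+1}(e,y)$ depends on $y\in\Lambda$ only through its $p$-prefix;
\item[(b)] if $\chi_r(e)\ne\chi_r(e')$ then $\chi_{r+1}(e,y)\ne\chi_{r+1}(e',y)$ for at least a quarter of all $y\in\Lambda$.
\end{enumerate}
\end{lemma}

\paragraph{How is Lemma~\ref{lem:core} used?}
Label the vertices of $k$ sets, and let $\chi_k$ define a $k$-partite $k$-graph on them. Suppose that in the last $k-1$ sets the clusters nearly determine the $p$-prefix. By (a) and (b), regularity forces $\chi_{k-1}$ to be nearly constant on most cells. The regularity of these cells then forces the same of $\chi_{k-2}$, and so on down to $\chi_1$. So the clusters of the first set nearly determine one more digit. The point is that only $s$ different $k$-graphs are needed for all $p<A_k(s)$. They can be placed on disjoint sets of tuples at a cost that is polynomial in $s$.

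\paragraph{Why do the errors not accumulate?}
The function $\chi_1$ is the whole $(p+1)$-prefix, and not only its last digit. Each step therefore establishes its conclusion afresh, with the same error as in its hypothesis.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the following constants, which depend only on $k$:
\begin{equation}\label{eq:const}
\theta=\frac1{10k},\qquad \delta=\frac{\theta}{32^k},\qquad \kappa=\frac{\delta^2}{2^{13}k},\qquad \lambda=\frac{\kappa}{3(k+1)}.
\end{equation}
All that we need about equitable complexes is contained in the next claim. It is a form of the dense counting lemma of Kohayakawa, R\"odl and Skokan~\cite{KRS}, and is proved in Appendix~\ref{app}.

\begin{claim}\label{cl:count}
Let $(C_S)$ be a $\gamma$-equitable complex on nonempty sets $Z_1,\dots,Z_k$, with clique set $K$, and write $C_{[k]}=K$. Let $B_i\subseteq Z_i$ satisfy $|B_i|\ge\rho|Z_i|$, where $\rho>0$ and $\gamma\le\delta(\rho/8)^k$. Put $E_r=C_{[r]}\cap(B_1\times\dots\times B_r)$ for $1\le r\le k$. Then every $E_r$ is nonempty, and:
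\begin{enumerate}
\item[(i)] for $1\le r<k$, $A\subseteq E_r$ and $B\subseteq B_{r+1}$,
\[
\frac{|E_{r+1}\cap(A\times B)|}{|E_{r+1}|}=\frac{|A|}{|E_r|}\cdot\frac{|B|}{|B_{r+1}|}\pm\delta;
\]
\item[(ii)] $\gamma|K|\le\delta|E_k|$.
\end{enumerate}
\end{claim}

\subsection{Key inductive proof}\label{sub:ind}

\paragraph{Set-up.}
A \emph{class} is a set of vertices carrying labels from $\Lambda=\{0,1\}^L$, in which all labels occur equally often. Distinct classes are disjoint. We regard functions of labels as functions of vertices.

In this subsection $H$ is an $n$-vertex $k$-graph, $\QQ$ is a $\gamma$-regular cell system for $H$, all classes under discussion have at least $\beta n$ vertices, and
\begin{equation}\label{eq:gamma}
\gamma\le(\kappa\beta)^k.
\end{equation}
Put $\alpha=\delta\beta/(2^9k)$. Then $\kappa\beta=\delta\alpha/16$, so $\gamma\le\delta(\alpha/16)^k$. Thus Claim~\ref{cl:count} applies with $\rho=\alpha/2$.

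The clusters of $\QQ$ need not respect the classes, so we work with parts of them. The \emph{piece} $B(v)$ of a vertex $v$ is the set of vertices that have the same cluster, the same class and the same $8$-prefix as $v$. Call a $k$-tuple $x$ \emph{proper} if it is $\gamma$-regular and $|B(x_i)|\ge\alpha|Z(x_i)|$ for every $i$.

\begin{claim}\label{cl:proper}
If $X_1,\dots,X_k$ are classes, then all but a $\delta$-fraction of the tuples in $X_1\times\dots\times X_k$ are proper.
\end{claim}
\begin{proof}
The fraction of tuples that are not $\gamma$-regular is at most $\gamma/\beta^k\le\delta/2$. A cluster contains at most $2^8$ pieces of a given class. Hence at most $2^8\alpha n$ vertices $v$ of that class have $|B(v)|<\alpha|Z(v)|$. The fraction of tuples containing such a vertex is at most $2^8k\alpha/\beta=\delta/2$.
\end{proof}

A vertex $v$ is \emph{$p$-good} if at least half of the vertices of $B(v)$ have the same $p$-prefix as $v$. A class is \emph{$p$-resolved} if all but a $\theta$-fraction of its vertices are $p$-good. Every class is $8$-resolved.

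\begin{lemma}[One more digit]\label{lem:step}
Let $p$ and $\chi_1,\dots,\chi_k$ be as in Lemma~\ref{lem:core}. Let $X_1,\dots,X_k$ be distinct classes such that $x\in X_1\times\dots\times X_k$ is an edge of $H$ exactly when $\chi_k(x)=1$. If $X_2,\dots,X_k$ are $p$-resolved, then $X_1$ is $(p+1)$-resolved.
\end{lemma}
\begin{proof}
For a function $\chi$ on a nonempty set $E$, let the \emph{impurity} $\imp(\chi,E)$ be the probability that $\chi$ takes different values on two independent uniform elements of $E$.

Choose $v_i\in X_i$ uniformly and independently. Call $(v_1,\dots,v_r)$ \emph{proper} if it extends to a proper tuple of $X_1\times\dots\times X_k$. By Claim~\ref{cl:proper}, this fails with probability at most $\delta$. If $(v_1,\dots,v_r)$ is proper, put
\[
E_r=C(\{v_1,\dots,v_r\})\cap\big(B(v_1)\times\dots\times B(v_r)\big),
\]
where for $r=k$ the cell is replaced by $K=K(v_1,\dots,v_k)$. The set $E_r$ depends only on $v_1,\dots,v_r$. Applying Claim~\ref{cl:count} to any proper extension, we see that its conclusions hold for $E_1,\dots,E_r$. For $1\le r<k$ let
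\[
I_r=\Ex\big[\imp(\chi_r,E_r)\big],
\]
where improper tuples contribute $0$. We bound $I_r$ by downward induction on $r$.

Fix $r<k$ and a proper $(v_1,\dots,v_r)$. The vertex $v_{r+1}$ splits $E_r$ into the sets
\[
Y_j=\{e\in E_r:\chi_{r+1}(e,v_{r+1})=j\}\qquad(j=0,1).
\]
Let $a_j=|Y_j|/|E_r|$. Put $\mu=\min\{a_0,a_1\}$ if $v_{r+1}$ is $p$-good, and $\mu=0$ otherwise. We also put $\mu=0$ when $(v_1,\dots,v_r)$ is improper.

Suppose $e,e'\in E_r$ satisfy $\chi_r(e)\ne\chi_r(e')$. By property (b), and since $X_{r+1}$ is $p$-resolved, with probability at least $\frac14-\theta\ge\frac18$ the vertex $v_{r+1}$ is $p$-good and separates $e$ from $e'$. On the other hand, a given $p$-good $v_{r+1}$ separates a fraction $2a_0a_1\le2\mu$ of all pairs $(e,e')$. Counting in both ways and averaging over $v_1,\dots,v_r$ gives
\begin{equation}\label{eq:mu}
I_r\le16\,\Ex\mu.
\end{equation}

Now suppose that $(v_1,\dots,v_{r+1})$ is proper and $v_{r+1}$ is $p$-good. Let $B$ consist of the vertices of $B(v_{r+1})$ that have the same $p$-prefix as $v_{r+1}$, and let $F_j=E_{r+1}\cap(Y_j\times B)$. By property (a), $\chi_{r+1}$ equals $j$ throughout $F_j$. By Claim~\ref{cl:count}(i),
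\begin{equation}\label{eq:F}
\min\{|F_0|,|F_1|\}\ge(\mu/2-\delta)|E_{r+1}|.
\end{equation}

Suppose first that $r=k-1$. Then $F_0$ and $F_1$ are cylinder sets in $K$, the first disjoint from $H$ and the second contained in $H$. Let $H\cap K$ be $(d,\gamma)$-regular in $K$. Both $d|F_0|$ and $(1-d)|F_1|$ are at most $\gamma|K|$, which is at most $\delta|E_k|$ by Claim~\ref{cl:count}(ii). So one of $F_0,F_1$ has size at most $2\delta|E_k|$, and \eqref{eq:F} gives $\mu\le6\delta$. Improper tuples add at most $\delta$ to $\Ex\mu$. Hence \eqref{eq:mu} yields
\[
I_{k-1}\le112\,\delta.
\]

Suppose next that $r<k-1$. If the rarer value of $\chi_{r+1}$ occurs on a fraction $z\le\frac12$ of $E_{r+1}$, then its impurity is $2z(1-z)\ge z$. So \eqref{eq:F} gives $\mu\le2\imp(\chi_{r+1},E_{r+1})+2\delta$. Adding $\delta$ for the improper tuples and using \eqref{eq:mu}, we get $I_r\le32I_{r+1}+48\delta$, and therefore
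\[
I_r+2\delta\le32\,(I_{r+1}+2\delta).
\]

It follows that $I_1+2\delta\le114\cdot32^{k-2}\delta$. Since $E_1=B(v_1)$, we have $\Ex[\imp(\chi_1,B(v_1))]\le I_1+\delta$. The left side is the probability that $v_1$ and a uniform vertex of $B(v_1)$ have different $(p+1)$-prefixes. Hence the probability that $v_1$ is not $(p+1)$-good is at most $2(I_1+\delta)\le32^k\delta=\theta$.
\end{proof}

We next arrange the classes so that each of them can play the role of $X_1$.

\begin{definition}[gadget]\label{def:gadget}
Let $g_1,\dots,g_s$ be given by Lemma~\ref{lem:core}. An \emph{$s$-gadget} in $H$ consists of disjoint sets $U_0,\dots,U_k$, indexed modulo $k+1$, where $U_i$ is a union of classes $U_{i,1},\dots,U_{i,s}$ and all $(k+1)s$ classes have the same size. For every $i$, the edges of $H$ in $U_i\times U_{i+1}\times\dots\times U_{i+k-1}$ obey the following rule:
\begin{equation}\label{eq:rule}
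\text{if $x_k$ lies in a class with second index $a$, then $x\in H$ if and only if $g_a(x)=1$.}
\end{equation}
A further class $W$ is \emph{attached} to the gadget if \eqref{eq:rule} also holds on $W\times U_1\times\dots\times U_{k-1}$.
\end{definition}

The $i$-th product in this definition omits exactly $U_{i-1}$, so no $k$-set is governed by two rules.

\begin{lemma}\label{lem:gadget}
Every class of an $s$-gadget, and every class attached to it, is $A_k(s)$-resolved. Moreover, $\QQ$ has at least $A_k(s)$ clusters.
\end{lemma}
\begin{proof}
All these classes are $8$-resolved. Suppose that they are all $p$-resolved, where $8\le p<A_k(s)$, and let $\chi_k=g_a$ be the function that Lemma~\ref{lem:core} gives for $p$. For a class $X_1\subseteq U_i$, apply Lemma~\ref{lem:step} with $X_r=U_{i+r-1,a}$ for $2\le r\le k$. For an attached class $X_1$, apply it with $X_r=U_{r-1,a}$. Thus all the classes are $(p+1)$-resolved, and the first assertion follows by induction.

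Let $\ell=A_k(s)$ and let $\QQ$ have $t$ clusters. The $\ell$-good vertices make up at least half of a class, so they have at least $2^{\ell-1}$ different $\ell$-prefixes. The class has at most $2^8t$ pieces, and the $\ell$-good vertices of a piece have at most two different $\ell$-prefixes. Hence $t\ge2^{\ell-10}$, which is at least $\ell$ because $\ell\ge32$.
\end{proof}

Once the clusters determine a prefix, the density function reveals any $k$-graph that depends only on that prefix.

\begin{claim}\label{cl:see}
Let $X_1,\dots,X_k$ be distinct classes, and suppose that whether a tuple of $X_1\times\dots\times X_k$ is an edge depends only on the $\ell$-prefixes of its entries. If $x\in X_1\times\dots\times X_k$ is proper and its entries are $\ell$-good, then $|d_\QQ(x)-1_H(x)|\le2\delta$.
\end{claim}
\begin{proof}
Let $B_i$ consist of the vertices of $B(x_i)$ with the same $\ell$-prefix as $x_i$, so that $|B_i|\ge\frac\alpha2|Z(x_i)|$. The function $1_H$ equals $1_H(x)$ throughout the nonempty cylinder set $E_k=K(x)\cap(B_1\times\dots\times B_k)$. If $H\cap K(x)$ is $(d,\gamma)$-regular in $K(x)$, then Claim~\ref{cl:count}(ii) gives $1_H(x)=d\pm\delta$. Also $d_\QQ(x)=d\pm\gamma$, and $\gamma\le\delta$.
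\end{proof}

\subsection{Putting everything together}

The traps are supplied by the next claim. Its proof is the Cauchy--Schwarz argument of Babai, Nisan and Szegedy~\cite{BNS}.

\begin{claim}\label{cl:trap}
There is $\ell_0=\ell_0(k)$ such that for every $\ell\ge\ell_0$ there is a $\{0,1\}$-valued function $\tau_\ell$ of the $\ell$-prefixes of $k$ labels with the following property. Let $Y_1,\dots,Y_k$ be nonempty unions of classes. Let $h\colon Y_1\times\dots\times Y_k\to\{0,1\}$ be determined by the values of functions $\phi_1,\dots,\phi_k$, where $\phi_i$ ignores the $i$-th coordinate and takes at most $m$ values. If $h$ agrees with $\tau_\ell$ on at least three quarters of the tuples, then $m>\ell$.
\end{claim}
\begin{proof}
For a real function $\sigma$ on a product of $k$ finite sets, let
\[
\|\sigma\|^{2^k}=\Ex_{x^0,x^1}\prod_{\omega\in\{0,1\}^k}\sigma(x_1^{\omega_1},\dots,x_k^{\omega_k})
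\]
define its box norm. Choose $\sigma\colon(\{0,1\}^\ell)^k\to\{\pm1\}$ uniformly at random. If $x_i^0\ne x_i^1$ for all $i$, then the product above has expectation $0$. So some $\sigma$ satisfies $\|\sigma\|^{2^k}\le k2^{-\ell}$. Define $\tau_\ell$ by $\sigma=(-1)^{\tau_\ell}$. Prefixes are uniformly distributed in each $Y_i$, so $\sigma$ has the same norm as a function on $Y_1\times\dots\times Y_k$.

By $k$ applications of the Cauchy--Schwarz inequality, $|\Ex[\sigma u_1\cdots u_k]|\le\|\sigma\|$ whenever $|u_i|\le1$ and $u_i$ ignores the $i$-th coordinate. The function $(-1)^h$ is a signed sum of at most $m^k$ such products, namely the indicators of the level sets of $(\phi_1,\dots,\phi_k)$. Therefore
\[
\tfrac12\le\Ex\big[\sigma\cdot(-1)^h\big]\le m^k\big(k2^{-\ell}\big)^{2^{-k}}.
\]
If $\ell$ is large enough in terms of $k$, this is impossible for $m\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
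For $1\le j\le T$ put $\gamma_j=f(M_{j-1})$, and let
\[
s_0=\big\lfloor\lambda\e^{-1/k}\big\rfloor,\qquad s_j=\max\Big\{1,\big\lfloor\lambda\gamma_j^{-1/k}/T\big\rfloor\Big\}.
\]
As $\e$ is small, we may assume that $T\ge1$, that $\e\le\lambda/2$, and that
\begin{equation}\label{eq:s0}
s_0\ge\e^{-1/(2k)}\ge\ell_0.
\end{equation}

\emph{The construction.} Choose $L$ large enough for all the $s_j$, and let $n$ be such that the sizes below are multiples of $2^L$. The vertex set of $H$ has three parts of size $n/3$.
\begin{itemize}
\item The first part consists of $k-1$ classes $W_2,\dots,W_k$ of equal size.
\item The second part is an $s_0$-gadget, which we call gadget $0$.
\item The third part consists of gadgets $1,\dots,T$, each with $n/(3T)$ vertices, where gadget $j$ is an $s_j$-gadget.
\end{itemize}
Attach each $W_i$ to each gadget. For $0\le j\le T$, let $U^j_0$ be the set $U_0$ of gadget $j$, let $\ell^{(j)}=A_k(s_j)$, and let
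\[
R_j=U^j_0\times W_2\times\dots\times W_k.
\]
A tuple $x\in R_j$ is an edge exactly when $\tau_{\ell^{(j)}}(x)=1$. The attachment rules do not involve $U^j_0$, and the rules inside a gadget involve no $W_i$, so there is no conflict. There are no other edges.

The classes of gadget $j$ have $\beta_jn$ vertices, where
\[
\beta_0=\frac1{3(k+1)s_0},\qquad\beta_j=\frac1{3(k+1)Ts_j}\quad(j\ge1),
\]
and the classes $W_i$ are larger. By the choice of $T$, every $0\le j\le T$ satisfies
\begin{equation}\label{eq:R}
|R_j|\ge\frac{n^k}{(3k+3)^kT}\ge20\e n^k.
\end{equation}

\emph{One round.} Let $\PP$ and $\QQ$ satisfy (i) and (ii), and let $N$ be the smaller of $|\PP|$ and the number of clusters of $\QQ$. We claim that for $0\le j\le T$,
\begin{equation}\label{eq:round}
\text{if}\quad f(|\PP|)\le(\kappa\beta_j)^k\quad\text{and}\quad s_j\ge\ell_0,\quad\text{then}\quad N\ge\Ack_k(s_j).
\end{equation}
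Indeed, the first assumption is \eqref{eq:gamma} with $\gamma=f(|\PP|)$ and $\beta=\beta_j$. So Subsection~\ref{sub:ind} applies to gadget $j$ and the classes $W_i$. Write $\ell=\ell^{(j)}$, and note that $\ell\ge s_j\ge\ell_0$. By Lemma~\ref{lem:gadget}, these classes are $\ell$-resolved and $\QQ$ has at least $\ell$ clusters.

Choose $x\in R_j$ uniformly. It is improper with probability at most $\delta$, by Claim~\ref{cl:proper}. It has an entry that is not $\ell$-good with probability at most $k\theta=\frac1{10}$. It is one of the exceptions in (ii) with probability at most $\frac1{20}$, by \eqref{eq:R}. So with probability at least $\frac34$ none of these happens, and then Claim~\ref{cl:see} gives
\[
|d_\PP(x)-1_H(x)|\le\tfrac14+2\delta<\tfrac12.
\]
Thus the indicator $h$ of the event $d_\PP>\frac12$ agrees with $\tau_\ell$ on at least three quarters of $R_j$.

Let $\phi_i(x)$ be the cell that $\PP$ assigns to $x_{[k]\setminus\{i\}}$, or a special symbol if that tuple is not crossing. The values $\phi_1(x),\dots,\phi_k(x)$ determine whether $x$ is crossing, and if it is they determine its clique set in $\PP$. Hence they determine $h(x)$. Each $\phi_i$ takes at most $|\PP|+1$ values, so Claim~\ref{cl:trap} gives $|\PP|\ge\ell$. Together with \eqref{eq:AvsAck}, this proves \eqref{eq:round}.

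\emph{The iteration.} We have $f(|\PP|)\le\e\le(\lambda/s_0)^k=(\kappa\beta_0)^k$. So \eqref{eq:s0} and \eqref{eq:round} give
\begin{equation}\label{eq:start}
N\ge\Ack_k(s_0).
\end{equation}
We show by induction that $N\ge M_j$ for $0\le j\le T$. This is clear for $j=0$. Suppose that $N\ge M_{j-1}$. Since $f$ is non-increasing, $f(|\PP|)\le\gamma_j$.

If $\gamma_j\ge\e^{4k}$, then $c\le1/(8k^2)$ and \eqref{eq:s0} give $\gamma_j^{-c}\le\e^{-1/(2k)}\le s_0$. Hence $N\ge M_j$ by \eqref{eq:start}.

If $\gamma_j<\e^{4k}$, then $\gamma_j^{-1/(4k)}>1/\e\ge\max\{T,2/\lambda\}$. Consequently
\[
\lambda\gamma_j^{-1/k}/T\ge2\gamma_j^{-1/(2k)},
\qquad\text{and so}\qquad
s_j=\big\lfloor\lambda\gamma_j^{-1/k}/T\big\rfloor\ge\gamma_j^{-1/(2k)}\ge\max\{\gamma_j^{-c},\ell_0\}.
\]
Moreover, $f(|\PP|)\le\gamma_j\le(\lambda/(Ts_j))^k=(\kappa\beta_j)^k$. By \eqref{eq:round}, $N\ge\Ack_k(s_j)\ge M_j$.

This completes the induction, and $N\ge M_T$ is the assertion of the theorem.
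\end{proof}

\section{Proof of Lemma~\ref{lem:core}}\label{sec:core}

\subsection{Construction preliminaries}

We need only the Gilbert--Varshamov bound, in the following form.

\begin{claim}\label{cl:code}
For every $q\ge8$ there is a map $\Gamma_q\colon\{0,1\}^{b(q)}\times\{0,1\}^q\to\{0,1\}$ such that, whenever $u\ne u'$, we have $\Gamma_q(u,z)\ne\Gamma_q(u',z)$ for at least a quarter of all $z\in\{0,1\}^q$.
\end{claim}
\begin{proof}
Put $w=2^q$. By Hoeffding's inequality, at most $e^{-w/8}2^w$ words of $\{0,1\}^w$ lie within Hamming distance $w/4$ of a given word. So we can greedily pick $2^{w/8}=2^{b(q)}$ words whose pairwise distances are at least $w/4$. Index these words by $\{0,1\}^{b(q)}$ and their positions by $\{0,1\}^q$. Let $\Gamma_q(u,z)$ be the digit in position $z$ of word $u$.
\end{proof}

\subsection{Core construction}

For $r,i\ge1$ we define a $\{0,1\}$-valued function $\psi^r_i$ of $r$ binary sequences. Let $\psi^1_i(y)$ be the $i$-th digit of $y$. Given the functions $\psi^r_1,\psi^r_2,\dots$, put
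\begin{equation}\label{eq:psi}
\psi^{r+1}_i(e,y)=\Gamma_q\Big(\big(\psi^r_1(e),\dots,\psi^r_{b(q)}(e)\big),\ \text{the $q$-prefix of } y\Big),\qquad\text{where } q=A_{r+1}(i-1).
\end{equation}
In words, we encode the first $b(q)$ bits already defined on $e$, and the $q$-prefix of $y$ selects one position of the codeword. Each function depends on finitely many digits.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $g_a=\psi^k_a$ for $1\le a\le s$. Let $L\ge A_k(s)$ be so large that these functions, and all the functions used in defining them, read only the first $L$ digits.

Fix $8\le p<A_k(s)$. For $2\le r\le k$, the function $A_r$ is strictly increasing and $A_r(0)=8$. So there is a unique $i_r\ge1$ with
\[
A_r(i_r-1)\le p<A_r(i_r).
\]
Let $\chi_r=\psi^r_{i_r}$ for $2\le r\le k$, and let $\chi_1$ be the $(p+1)$-prefix. Since $p<A_k(s)$ we have $i_k\le s$, so $\chi_k\in\{g_1,\dots,g_s\}$.

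Let $1\le r<k$ and $q=A_{r+1}(i_{r+1}-1)$. Then $q\le p$, so property (a) follows from \eqref{eq:psi}. By \eqref{eq:A},
\[
p<A_{r+1}(i_{r+1})=A_r(b(q)).
\]
For $r=1$ this says that $p+1\le b(q)$. For $r\ge2$ it implies that $i_r\le b(q)$. In both cases $\chi_r(e)$ can be read off the string $(\psi^r_1(e),\dots,\psi^r_{b(q)}(e))$. So if $\chi_r(e)\ne\chi_r(e')$ then the strings of $e$ and $e'$ differ, and property (b) follows from Claim~\ref{cl:code}.
\end{proof}

\section{Ackermann-type Lower Bounds for the Strong Lemma and for Slices}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Put $x_j=\lfloor(M_j/\e)^c\rfloor$, so that $M_j=\Ack_k(x_{j-1})$. For $x\ge1$ we have
\[
\Ack_k(x)=\Ack_{k-1}(\Ack_k(x-1))\ge2^{\Ack_k(x-1)}.
\]
Hence there is $x^*=x^*(k)\ge2$ such that
\[
\lfloor\Ack_k(x)^c\rfloor\ge\Ack_k(x-1)+1\ge x\qquad\text{for all } x\ge x^*.
\]
If $\e$ is small enough then $x_0\ge x^*$. By induction, every $j\ge1$ satisfies $x_j\ge x^*$ and $x_j-1\ge\Ack_k(x_{j-1}-1)$. As $x_0-1\ge1$, we get $x_j-1\ge\Ack_{k+1}(j)$. Therefore $M_T=\Ack_k(x_{T-1})\ge\Ack_{k+1}(T)$.
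\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Let $\lambda$ be as in \eqref{eq:const} and let $s=\lfloor\lambda\gamma^{-1/k}\rfloor$. If $s=0$ there is nothing to prove. Otherwise let $H$ consist of a single $s$-gadget. Its classes have $\beta n$ vertices, where $\beta=1/((k+1)s)$, and $\gamma\le(\lambda/s)^k\le(\kappa\beta)^k$. By Lemma~\ref{lem:gadget} and \eqref{eq:AvsAck}, every $\gamma$-regular cell system has at least $\Ack_k(s)$ clusters.
\end{proof}

We end by translating Theorem~\ref{thm:slice} into the notation of~\cite{ABCM}. A $(t_0,t_1,\eta,\e_k,r)$-regular slice has $t$ clusters of equal size, where $t_0\le t\le t_1$. Its cells of uniformity $2\le i\le k-1$ are $(d_i,\eta)$-regular with $d_i\ge1/t_1$, and the $k$-graph is $(\e_k,r)$-regular on all but $\e_k\binom tk$ of the $k$-sets of clusters. For every $r\ge1$, the last notion implies $(d,\e_k)$-regularity for some $d$ in the sense of Definition~\ref{def:reg}. Suppose that
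\[
t_0\ge k^2/\gamma,\qquad\e_k\le\gamma/2,\qquad\eta\le\gamma\, t_1^{-2^k}.
\]
Then every complex of the slice is $\gamma$-equitable, and at most $\gamma n^k/2$ tuples are not crossing. So the slice is $\gamma$-regular in the sense of Definition~\ref{def:system}. Thus, for these parameters, the regular slice lemma requires $t_1\ge\Ack_k(\lfloor\lambda\gamma^{-1/k}\rfloor)$. This holds even without the further conclusions of that lemma, which say that the reduced $k$-graph resembles the original one.

\appendix

\section{Proof of Claim~\ref{cl:count}}\label{app}

Let $d_S$ and $D$ be as in Definition~\ref{def:reg}. For $2\le r\le k$, let $\mathcal S_r$ be the family of sets $S\subseteq[r]$ with $r\in S$ and $2\le|S|\le k-1$. Put $D_r=\prod_{S\in\mathcal S_r}d_S$, so that $D=D_2\cdots D_k$. We first show that all $A\subseteq C_{[r-1]}$ and $B\subseteq Z_r$ satisfy
\begin{equation}\label{eq:ext}
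|C_{[r]}\cap(A\times B)|=D_r|A||B|\pm2^k\gamma D\prod_{i\le r}|Z_i|.
\end{equation}

A tuple $x\in A\times B$ lies in $C_{[r]}$ if and only if $x_S\in C_S$ for every $S\in\mathcal S_r$. List $\mathcal S_r$ as $S_1,S_2,\dots$ in order of non-decreasing size. Let $N_j$ count the tuples $x\in A\times B$ with $x_{S_i}\in C_{S_i}$ for all $i\le j$, so that $N_0=|A||B|$.

Consider $S=S_j$, and fix the coordinates of $x$ outside $S$. Let $K'$ be the set of choices of $x_S$ for which $x$ is counted by $N_{j-1}$. Then $K'\subseteq K_S$. Indeed, $x_{S\setminus\{r\}}\in C_{S\setminus\{r\}}$ because $A\subseteq C_{[r-1]}$, and every other set $S\setminus\{i\}$ is a singleton or occurs earlier in the list. Furthermore, $K'$ is a cylinder set: membership in $A$ ignores coordinate $r$, membership in $B$ involves only coordinate $r$, and no earlier $S_i$ contains $S$. Applying the regularity of $C_S$ to $K'$ and summing over the fixed coordinates gives
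\[
N_j=d_SN_{j-1}\pm\gamma D\prod_{i\le r}|Z_i|.
\]
Since $|\mathcal S_r|\le2^k$ and every $d_S\le1$, this proves \eqref{eq:ext}.

Now put $\Pi_r=D_2\cdots D_r\prod_{i\le r}|B_i|$ and $\xi=2^k\gamma/\rho^k\le\delta4^{-k}$. As $\Pi_r\ge\rho^kD\prod_{i\le r}|Z_i|$, the error in \eqref{eq:ext} is at most $\xi\Pi_r$. Taking $A=E_{r-1}$ and $B=B_r$ gives $|E_r|/\Pi_r=|E_{r-1}|/\Pi_{r-1}\pm\xi$. Since $|E_1|=\Pi_1$ and $k\xi\le\frac12$, we obtain
\begin{equation}\label{eq:size}
\tfrac12\Pi_r\le|E_r|\le\tfrac32\Pi_r.
\end{equation}
In particular, every $E_r$ is nonempty.

For (i), apply \eqref{eq:ext} with $r+1$ in place of $r$, once to $(A,B)$ and once to $(E_r,B_{r+1})$. This gives
\[
\bigg||E_{r+1}\cap(A\times B)|-\frac{|A||B|}{|E_r||B_{r+1}|}\,|E_{r+1}|\bigg|\le2\xi\Pi_{r+1}\le4\xi|E_{r+1}|\le\delta|E_{r+1}|.
\]
For (ii), the case $B_i=Z_i$ of \eqref{eq:size} gives $|K|\le\frac32D\prod_i|Z_i|$. Hence $|E_k|\ge\frac12\Pi_k\ge\frac13\rho^k|K|$, and so $\gamma|K|\le3\cdot8^{-k}\delta|E_k|\le\delta|E_k|$. \qed

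\end{document}
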